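\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\tor}{U_q'(\mathfrak{sl}_{n,tor})}
\newcommand{\aff}{U_q'(\widehat{\mathfrak{sl}}_n)}
\newcommand{\Fock}{\mathcal F}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\kk}{\mathbf k}
\newcommand{\vv}{\mathbf v}
\newcommand{\ket}[1]{|#1\rangle}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Toroidal action on the Fock space]
{A short construction of the toroidal action on the $q$-deformed Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Varagnolo and Vasserot and of Saito, Takemura and Uglov, the
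level-0 and level-1 actions of $\aff$ on the $q$-deformed Fock space combine
into an action of the quantum toroidal algebra $\tor$, $n\geq 3$. We give a
simpler proof. It rests on the observation that the Cartan modes $H_{j,\pm1}$
commute, up to additive constants, with the removal of one factor from a
finite $q$-wedge. The constants drop out of the commutators which produce the
other modes. The existence of the level-0 action, which the earlier proofs take
as an input, is obtained at the same time. The parameter $\kappa$ is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The quantum toroidal algebra $\tor$ of \cite{GKV}, \cite{VV1} is generated by
two copies of $\aff$, called vertical and horizontal. The $q$-deformed Fock
space $\Fock_M$ carries two actions of $\aff$. One is the level-1 action $U_1$
of \cite{H}, \cite{KMS}. The other is the level-0 action $U_0$ of \cite{TU1},
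built from Cherednik's difference operators. Varagnolo and Vasserot \cite{VV2}
and Saito, Takemura and Uglov \cite[Section 6.1]{STU} proved that $U_0$ and
$U_1$ are the vertical and horizontal parts of one toroidal action. Our purpose
is to give a simpler proof of this result (Theorem~\ref{main}).

Like both of these papers, we start from the toroidal action on the finite
wedge product $\wedge^NV(z)$ supplied by the Schur duality of \cite{VV1}. That
action has level $(0,0)$, and the difficulty lies in letting $N$ go to infinity.
In \cite{STU} this takes two stages. First $U_0$ is constructed, following
\cite{TU1}, by appending $n$ factors to a wedge. Then $U_0$ is compared with its
rotations, by appending one factor and two factors. The second stage uses the
coproduct formulas of \cite{Koy} for the generators $F_{i,\pm1}$. Both stages
use a triangularity lemma for Cherednik's operators with several appended
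variables, and degree estimates to remove error terms. The computations of
\cite{VV2} are different, but they also depend on \cite{TU1}. The two-stage plan
was later followed at higher level \cite{TU2} and for the affine Yangian
\cite{Kod}.

Our proof has one stage. We show that the currents with index $i$ commute with
truncation of wedges whenever the numbers of factors avoid the residue class of
$M-i$ modulo $n$ (Proposition~\ref{key}). For the zero modes this is elementary.
The other modes arise from the zero modes by commutators with $H_{j,\pm1}$, where
$j$ is either neighbour of $i$. Hence it suffices to control $H_{j,\pm1}$ \emph{up
to an additive constant}, and this can be done one factor at a time
(Lemma~\ref{cartan}). A defining relation involves at most two indices, so for
$n\geq3$ it can be checked on finite wedges. We need no coproduct formula for
non-zero modes and no estimate of error terms. We use no result of \cite{TU1},
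\cite{STU} or \cite{VV2}; in particular we do not assume that $U_0$ is well
defined.

Several ingredients are not new. The description of the Fock space as a
projective limit is used in \cite{TU1} and \cite{U}. Lemma~\ref{cher}, which we
prove directly, is the case of one appended variable of the lemma from
\cite{TU1} mentioned above. The generation of modes by commutators is standard,
and the treatment of the zero modes is essentially that of \cite{STU}. The idea
of checking a relation on a finite product whose length lies in a suitable
residue class appears in the work of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}.
They construct a Fock module, for generic parameters, by explicit formulas in an
eigenbasis of the Cartan currents. A construction of that kind does not by itself
give the theorem on $U_0$ and $U_1$. An identification of the wedge module with
a module given in an eigenbasis was made by Nagao \cite{N}, using nonsymmetric
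Macdonald polynomials and the theorem itself. What we add is Lemma~\ref{cartan}
and its use at a neighbouring node in Proposition~\ref{key}.

Sections 2--4 fix the notation and state the results we quote. The proof is in
Section~5.

\section{The quantum toroidal algebra}

\subsection{}
Fix $n\geq3$ and $q,\kappa\in\C^\times$. Put $p^{1/n}=q\kappa^{-1}$, so that
$p=q^n\kappa^{-n}$. We suppose that $q$ is not a root of unity; the last remark
of the paper removes this restriction. Congruences between integers are taken
modulo $n$, and the indices $i,j$ run over $\Z/n\Z$. Let $a_{ii}=2$,
$a_{i,i\pm1}=-1$, $m_{i,i\pm1}=\mp1$, and let all other $a_{ij}$, $m_{ij}$ be
zero. Let $\theta_m^+(x)$ and $\theta_m^-(x)$ be the expansions of
$(q^mx-1)/(x-q^m)$ at $\infty$ and at $0$, and let $\delta(x)=\sum_{k\in\Z}x^k$.

The central element $q^{c/2}$ acts as $1$ on all our modules, so we omit it.

\begin{df}
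The algebra $\tor$ has generators $E_{i,k}$, $F_{i,k}$, $H_{i,l}$, $K_i^{\pm1}$
$(k\in\Z,\ l\in\Z\setminus\{0\})$, which we call the \emph{generators of index
$i$}. Put
\begin{gather*}
E_i(z)=\sum_kE_{i,k}z^{-k},\qquad F_i(z)=\sum_kF_{i,k}z^{-k},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{l\geq1}H_{i,\pm l}z^{\mp l}\Big).
\end{gather*}
The relations say that $K_iK_i^{-1}=1$, that all $K_i^{\pm1}$ and $H_{j,l}$
commute with one another, and that
\begin{gather}
K_i^\pm(z)E_j(w)=\theta^\pm_{a_{ij}}(\kappa^{m_{ij}}z/w)\,E_j(w)K_i^\pm(z),
\label{KE}\\
K_i^\pm(z)F_j(w)=\theta^\pm_{-a_{ij}}(\kappa^{m_{ij}}z/w)\,F_j(w)K_i^\pm(z),
\label{KF}\\
[E_i(z),F_j(w)]=\delta_{ij}\,\delta(z/w)\,\frac{K_i^+(w)-K_i^-(z)}{q-q^{-1}},
\label{EF}\\
(\kappa^{m_{ij}}z-q^{a_{ij}}w)E_i(z)E_j(w)
 =(q^{a_{ij}}\kappa^{m_{ij}}z-w)E_j(w)E_i(z),\notag\\
(\kappa^{m_{ij}}z-q^{-a_{ij}}w)F_i(z)F_j(w)
 =(q^{-a_{ij}}\kappa^{m_{ij}}z-w)F_j(w)F_i(z).\notag
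\end{gather}
Finally, for $X=E,F$ one has $[X_i(z),X_j(w)]=0$ if $a_{ij}=0$, and if
$a_{ij}=-1$ the symmetrization in $z_1,z_2$ of the following series is zero:
\[
X_i(z_1)X_i(z_2)X_j(w)-(q+q^{-1})X_i(z_1)X_j(w)X_i(z_2)+X_j(w)X_i(z_1)X_i(z_2).
\]
\end{df}

The generators of index $i\neq0$ generate the \emph{vertical} subalgebra. The
\emph{zero modes} $E_i=E_{i,0}$, $F_i=F_{i,0}$, $K_i^{\pm1}$ generate the
\emph{horizontal} subalgebra. A module has level $(0,1)$ if
$K_0K_1\cdots K_{n-1}$ acts on it as $q$.

\subsection{}
We shall use three properties of this presentation.
\begin{itemize}
\item[(R1)] Each coefficient of a defining relation is a non-commutative
polynomial in generators of at most two indices.
\item[(R2)] For $j\in\{i-1,i+1\}$, the first-order terms of (\ref{KE}) and
(\ref{KF}) give
\[
[H_{j,\pm1},E_{i,k}]=-\kappa^{\mp m_{ji}}E_{i,k\pm1},\qquad
[H_{j,\pm1},F_{i,k}]=\kappa^{\mp m_{ji}}F_{i,k\pm1}.
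\]
\item[(R3)] By (\ref{EF}), each $H_{i,l}$ is a polynomial in $K_i^{\pm1}$ and
the commutators $[E_{i,k},F_{i,0}]$.
\end{itemize}

\section{Toroidal action on finite wedges}

\subsection{Cherednik's operators}
Let $R_N=\C[z_1^{\pm1},\dots,z_N^{\pm1}]$. Let $P_{r,t}$ exchange $z_r$ and
$z_t$, and let $p^{D_r}$ be the substitution $z_r\mapsto pz_r$. Define
\begin{gather}
g_{r,t}=\frac{q^{-1}z_r-qz_t}{z_r-z_t}(P_{r,t}-1)+q,\qquad
\xi_{r,t}=P_{r,t}\,g_{r,t},\qquad T_r=-q\,g_{r,r+1}^{-1},\notag\\
Y_r=Y_r^{(N)}=q^{1-N}\,\xi_{r,r+1}^{-1}\cdots\xi_{r,N}^{-1}\;p^{D_r}\;
\xi_{1,r}\cdots\xi_{r-1,r}.\label{Y}
\end{gather}
The operators $T_r$, $z_r$, $Y_r$ define a right action of the toroidal Hecke
algebra on $R_N$ \cite{C}. The $Y_r$ commute, and the $T_r$ generate an action of
the finite Hecke algebra $\mathcal H_N$. We write operators to the left of their
arguments. Our $Y_r^{(N)}$ includes the factor $q^{1-N}$, which \cite{STU} keeps
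separate.

Put $\partial_{r,t}=(z_r^{-1}-z_t^{-1})^{-1}(1-P_{r,t})$. Then
\begin{equation}\label{xi}
\xi_{r,t}^{\pm1}=q^{\pm1}\mp(q-q^{-1})\,z_r^{-1}\partial_{r,t}.
\end{equation}
With the upper signs this is the definition of $\xi_{r,t}$ rewritten. The other
case follows because $z_r^{-1}\partial_{r,t}$ is idempotent.

\subsection{The $q$-wedge product}\label{wedge}
Let $V=\C^n$ with basis $v_1,\dots,v_n$. The space $V(z)=\C[z^{\pm1}]\otimes V$
has the basis $u_k=z^mv_\ep$, where $k=\ep-nm\in\Z$. The algebra $\mathcal H_N$
acts on $V^{\otimes N}$ from the left, with $T_r$ acting on the factors $r$,
$r+1$ by
\[
v_\ep\otimes v_{\ep'}\mapsto
\begin{cases}
q^2\,v_\ep\otimes v_{\ep'}&(\ep=\ep'),\\
q\,v_{\ep'}\otimes v_\ep&(\ep<\ep'),\\
q\,v_{\ep'}\otimes v_\ep+(q^2-1)\,v_\ep\otimes v_{\ep'}&(\ep>\ep').
\end{cases}
\]
The $q$-wedge product is
\[
W_N=\wedge^NV(z)=R_N\otimes_{\mathcal H_N}V^{\otimes N},\qquad W_0=\C.
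\]
It is a quotient of $V(z)^{\otimes N}=R_N\otimes V^{\otimes N}$, and the image
of $u_{k_1}\otimes\dots\otimes u_{k_N}$ is the \emph{wedge}
$u_{k_1}\wedge\dots\wedge u_{k_N}$. Concatenation of tensors induces an
associative product $\wedge$.

By \cite{KMS}, the \emph{normally ordered} wedges, those with $k_1>\dots>k_N$,
are a basis of $W_N$. Any wedge is expanded in this basis by the normal ordering
rules. These say that $u_l\wedge u_l=0$, and for $l<m$ they express
$u_l\wedge u_m$ as a $\Z[q^{\pm1}]$-combination of wedges $u_{m'}\wedge u_{l'}$
with $l\leq l'<m'\leq m$ and $l'+m'=l+m$. For $a\in\Z$ put
\[
W_N^{>a}=\operatorname{span}\{u_{k_1}\wedge\dots\wedge u_{k_N}\mid
k_1,\dots,k_N>a\}.
\]
By these rules, the normally ordered wedges with $k_N>a$ are a basis of
$W_N^{>a}$.

Call a tensor $\vv=v_{\ep_1}\otimes\dots\otimes v_{\ep_N}$ \emph{sorted} if
$\ep_1\leq\dots\leq\ep_N$. For $\ep<\ep'$ we have in $W_N$
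\begin{equation}\label{sort}
f\otimes(\cdots\otimes v_{\ep'}\otimes v_\ep\otimes\cdots)
=q^{-1}(T_rf)\otimes(\cdots\otimes v_\ep\otimes v_{\ep'}\otimes\cdots),
\end{equation}
where the displayed factors are in positions $r$, $r+1$. So the vectors
$f\otimes\vv$ with $\vv$ sorted span $W_N$.

\subsection{The action given by Schur duality}
Define $\psi$ on $W_N$ by
\[
\psi(u_{k_1}\wedge\dots\wedge u_{k_N})=u_{k_1+1}\wedge\dots\wedge u_{k_N+1}.
\]
Let $E_r^{\ep,\ep'}$ be the matrix unit acting on the $r$-th factor of
$V^{\otimes N}$, and let $K_r^0=q^{E_r^{n,n}-E_r^{1,1}}$. Let $\chi(S)$ be $1$ if
the statement $S$ is true and $0$ otherwise. The following theorem collects
Theorem 3.3, Proposition 3.4 and Section 3.5 of \cite{VV1}, applied to $R_N$.

\begin{thm}[Varagnolo and Vasserot \cite{VV1}]\label{VV}
The space $W_N$ has a $\tor$-module structure with the following properties.

{\rm(i)} The zero modes act on $V(z)$ by
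\[
E_iu_k=\chi(k\equiv i+1)u_{k-1},\quad F_iu_k=\chi(k\equiv i)u_{k+1},\quad
K_iu_k=q^{\chi(k\equiv i)-\chi(k\equiv i+1)}u_k,
\]
and on wedges through the coproduct
\begin{equation}\label{cop}
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\quad
\Delta K_i=K_i\otimes K_i.
\end{equation}

{\rm(ii)} The vertical subalgebra has Chevalley generators $E_i,F_i,K_i^{\pm1}$
$(i\neq0)$ and $\ee_0$, $\ff_0$, $\kk_0^{\pm1}$, where
$\kk_0=(K_1\cdots K_{n-1})^{-1}$ and
\begin{align*}
\ee_0(f\otimes v)&=\sum_rY_r^{-1}f\otimes E_r^{n,1}K^0_{r+1}\cdots K^0_N\,v,\\
\ff_0(f\otimes v)&=\sum_rY_rf\otimes(K^0_1\cdots K^0_{r-1})^{-1}E_r^{1,n}\,v.
\end{align*}

{\rm(iii)} For $X=E,F,K^\pm$ and all $i\in\Z/n\Z$ one has
$\psi^{-1}X_i(z)\psi=X_{i-1}(p^{-1/n}z)$.

{\rm(iv)} Let $1\leq j\leq n-1$ and $\gamma_j=q^{n-j}\kappa^j$. If
$\vv=v_{\ep_1}\otimes\dots\otimes v_{\ep_N}$ is sorted, then
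\[
K_j^\pm(z)(f\otimes\vv)=\Big(\prod_{\ep_r=j}\theta_1^\pm(q\gamma_jzY_r)
\prod_{\ep_r=j+1}\theta_{-1}^\pm(q^{-1}\gamma_jzY_r)\Big)f\otimes\vv.
\]
\end{thm}

Here $W_0$ is the trivial module. Our $n$ and $\kappa$ are $n+1$ and $d$ in
\cite{VV1}. As in \cite{STU}, we have absorbed constant factors $\kappa^{\pm1}$
into $\ee_0$ and $\ff_0$. Of (iv) we need only the first-order term:
\begin{equation}\label{H}
H_{j,\pm1}(f\otimes\vv)=\Big(\sum_{\ep_r=j}(q\gamma_jY_r)^{\mp1}
-\sum_{\ep_r=j+1}(q^{-1}\gamma_jY_r)^{\mp1}\Big)f\otimes\vv.
\end{equation}

Grade $W_N$ by the sum $k_1+\dots+k_N$ of the indices of a wedge. The $Y_r$
preserve the total degree in $R_N$. Hence $H_{j,\pm1}$ preserves the grading, by
(\ref{H}) if $j\neq0$ and then by (iii) if $j=0$. With (i), (R2) and (R3) this
gives:
\begin{equation}\label{hom}
E_{i,k},\ F_{i,k},\ H_{i,l},\ K_i^{\pm1}\ \text{ are homogeneous of degrees }\
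-1,\ 1,\ 0,\ 0.
\end{equation}

\section{The Fock space and its two affine actions}

\subsection{Semi-infinite wedges and their truncations}
Let $M\in\Z$. The Fock space $\Fock_M$ of \cite{KMS} is spanned by the
semi-infinite wedges $u_{k_1}\wedge u_{k_2}\wedge\cdots$ with $k_r=M-r+1$ for
large $r$. It has the basis
\[
u^\lambda=u_{M+\lambda_1}\wedge u_{M-1+\lambda_2}\wedge
u_{M-2+\lambda_3}\wedge\cdots,
\]
indexed by partitions $\lambda$. We write
$\ket a=u_a\wedge u_{a-1}\wedge\cdots$. The map
$\psi_\infty:\Fock_M\to\Fock_{M+1}$ raises every index by one.

For \emph{every} $N\geq0$ put
\[
V_M^N=W_N^{>M-N}.
\]
This space has the basis
$u_N^\lambda=u_{M+\lambda_1}\wedge\dots\wedge u_{M-N+1+\lambda_N}$, indexed by
partitions with at most $N$ parts. Define the \emph{truncation}
$\pi_N:\Fock_M\to V_M^N$ by
\[
\pi_Nu^\lambda=\begin{cases}u_N^\lambda&\text{if }\lambda_{N+1}=0,\\
0&\text{otherwise.}\end{cases}
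\]
The same rule defines $\pi_N:V_M^{N'}\to V_M^N$ for $N'\geq N$, and
$\pi_N\pi_{N'}=\pi_N$. All these spaces are graded by the \emph{size}
$\sum_r\lambda_r$. The map $\pi_N$ preserves the size, and is bijective on the
components of size at most $N$. In particular,
\begin{equation}\label{sep}
\text{if $v\in\Fock_M$ and $\pi_Nv=0$ for infinitely many $N$, then $v=0$.}
\end{equation}

\subsection{The level-0 action}\label{zero}
This action refers to a second grading. Write the $r$-th factor of $u^\lambda$ as
$z^{m_r}v_{\ep_r}$, and let $m_r^0$ be the value of $m_r$ for the empty
partition. Then $m_r\leq m_r^0$. The \emph{degree} of $u^\lambda$, and of
$u_N^\lambda$, is $\sum_r(m_r^0-m_r)$. Let $\Fock_M^k$ and $V_M^{N,k}$ be the
components of degree $k$.

Let $s\equiv M$ with $0\leq s<n$, and let $N=s+nl$. If $\lambda_{N+1}>0$, then
$m_r<m_r^0$ for $r=s+1,\,s+1+n,\dots,\,s+1+nl$, because the corresponding
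factors of $\ket M$ are $z^{m_r^0}v_n$. The degree of $u^\lambda$ then exceeds
$l$. So for $l\geq k$ the map $\pi_N:\Fock_M^k\to V_M^{N,k}$ is bijective, with
inverse $w\mapsto w\wedge\ket{M-N}$. The action $U_0$ of \cite{TU1}, \cite{STU}
is given by the prescription
\begin{equation}\label{U0}
x\,(w\wedge\ket{M-N})=(xw)\wedge\ket{M-N}
\qquad(w\in V_M^{N,k},\ N=s+nl,\ l\geq k),
\end{equation}
where $x$ runs over the Chevalley generators in Theorem~\ref{VV}(ii). That this
prescription is independent of $l$ and defines an action will follow from
Theorem~\ref{main}.

\subsection{The level-1 action}
The action $U_1$ of \cite{KMS} is obtained by applying the coproduct (\ref{cop})
to $w\wedge\ket a$, for $w\in W_N$ and $a=M-N$, with
\[
E_i\ket a=0,\qquad F_i\ket a=\chi(a\equiv i)\,u_{a+1}\wedge\ket{a-1},\qquad
K_i\ket a=q^{\chi(a\equiv i)}\ket a.
\]
The element $K_0\cdots K_{n-1}$ acts as $q$. For $X=E_i,F_i,K_i^{\pm1}$ these
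formulas give
\begin{equation}\label{U1}
U_1(X)(w\wedge\ket a)=(Xw)\wedge\ket a\qquad\text{if }a\not\equiv i.
\end{equation}

\section{Toroidal action on the Fock space}

\subsection{Appending one factor}
Let $R_N^-=\C[z_1^{-1},\dots,z_N^{-1}]$.

\begin{lemma}\label{cher}
The operators $T_r$ and $Y_r^{\pm1}$ preserve $R_N^-$. For $f\in R_N^-$ the
following equalities hold modulo $R_{N+1}^-$:
\begin{align*}
(Y_r^{(N+1)})^{\pm1}(z_{N+1}f)&=z_{N+1}\,(Y_r^{(N)})^{\pm1}f
\qquad(1\leq r\leq N),\\
(Y_{N+1}^{(N+1)})^{\pm1}(z_{N+1}f)&=(pq^{-2N})^{\pm1}\,z_{N+1}f.
\end{align*}
\end{lemma}

\begin{proof}
The operator $\partial_{r,t}$ is the divided difference in the variables
$z_r^{-1}$, $z_t^{-1}$. By (\ref{xi}), the $\xi_{r,t}^{\pm1}$ therefore preserve
polynomials in the inverse variables. So do $P_{r,t}$ and $p^{\pm D_r}$. This
proves the first claim.

Identify $Q=(z_{N+1}R_N^-+R_{N+1}^-)/R_{N+1}^-$ with $R_N^-$ by
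$z_{N+1}f\leftrightarrow f$. The Leibniz rule gives
\[
z_r^{-1}\partial_{r,N+1}(z_{N+1}f)=z_{N+1}f+\partial_{r,N+1}f,
\]
and the last term lies in $R_{N+1}^-$. By (\ref{xi}), $\xi_{r,N+1}^{\pm1}$ acts
on $Q$ as the scalar $q^{\mp1}$. The operator $p^{D_{N+1}}$ acts on $Q$ as $p$,
and the factors not involving $z_{N+1}$ act as they do on $R_N^-$. Substituting
in (\ref{Y}), we find that $Y_r^{(N+1)}$ acts on $Q$ as $Y_r^{(N)}$ for
$r\leq N$, and as $pq^{-2N}$ for $r=N+1$.
\end{proof}

\begin{lemma}\label{cartan}
Let $H=H_{j,\pm1}$ and $a\not\equiv j$. For every $N\geq0$ the operator $H$
preserves $W_N^{>a}$, and there is a constant $c=c(H,N,a)$ such that
\[
H(w\wedge u_a)\in(Hw+cw)\wedge u_a+W_{N+1}^{>a}
\qquad\text{for all }w\in W_N^{>a}.
\]
\end{lemma}

\begin{proof}
The map $\psi^a$ sends $W_N^{>0}$ onto $W_N^{>a}$, and $w\wedge u_0$ to
$\psi^aw\wedge u_a$. By Theorem~\ref{VV}(iii),
$\psi^{-a}H_{j,\pm1}\psi^a=p^{\pm a/n}H_{j-a,\pm1}$ on every $W_N$. We may thus
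assume that $a=0$ and $1\leq j\leq n-1$.

The space $W_N^{>0}$ is the image of $R_N^-\otimes V^{\otimes N}$. By
(\ref{sort}) and Lemma~\ref{cher}, it is spanned by the vectors $w=f\otimes\vv$
with $f\in R_N^-$ and $\vv$ sorted. By (\ref{H}) and Lemma~\ref{cher}, it is
preserved by $H$. Since $u_0=zv_n$, we have
\[
w\wedge u_0=z_{N+1}f\otimes(\vv\otimes v_n).
\]
The tensor $\vv\otimes v_n$ is again sorted, so (\ref{H}) applies to this vector
too. We evaluate the result modulo $W_{N+1}^{>0}$ by Lemma~\ref{cher}. The terms
with $r\leq N$ add up to $(Hw)\wedge u_0$. A term with $r=N+1$ occurs only if
$j=n-1$, and then it equals $-(\gamma_{n-1}\,p\,q^{-2N-1})^{\mp1}\,w\wedge u_0$.
\end{proof}

For $a=M-N$ we have $V_M^{N+1}=(V_M^N\wedge u_a)\oplus W_{N+1}^{>a}$. The
truncation $\pi_N$ sends $w\wedge u_a$ to $w$ and kills the second summand, which
$H$ preserves. Thus the lemma has the following consequence.

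\begin{cor}\label{const}
If $M-N\not\equiv j$, then $H=H_{j,\pm1}$ preserves both $V_M^N$ and
$V_M^{N+1}$, and $\pi_NH=(H+c)\pi_N$ on $V_M^{N+1}$ for some constant $c$.
\end{cor}

\subsection{Truncation commutes with the currents}

\begin{df}
An integer $N\geq0$ is \emph{$i$-admissible} (for $M$) if $M-N\not\equiv i$.
\end{df}

\begin{prop}\label{key}
Let $N<N'$ be $i$-admissible. Then every generator of index $i$ preserves
$V_M^N$ and $V_M^{N'}$, and commutes with $\pi_N:V_M^{N'}\to V_M^N$.
\end{prop}

\begin{proof}
Truncations compose, so we may take $N'$ to be the first $i$-admissible integer
after $N$. Put $a=M-N$. There are two cases, and in each we choose a wedge $\tau$
and a neighbour $j$ of $i$:
\[
\begin{array}{lllll}
\text{(A)}\quad&a\not\equiv i,\,i+1,\quad&N'=N+1,\quad&\tau=u_a,&j=i+1;\\[2pt]
\text{(B)}&a\equiv i+1,&N'=N+2,&\tau=u_a\wedge u_{a-1},\quad&j=i-1.
\end{array}
\]
The elements of $\tor$ which preserve both spaces and commute with $\pi_N$ form
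a subalgebra $\mathcal A$.

Let $X$ be one of $E_i$, $F_i$, $K_i^{\pm1}$. We have
$V_M^{N'}=(V_M^N\wedge\tau)\oplus\ker\pi_N$, where
\[
\ker\pi_N=
\begin{cases}
W_{N+1}^{>a}&\text{in case (A)},\\
W_{N+2}^{>a}+W_{N+1}^{>a}\wedge(\C u_a+\C u_{a-1})&\text{in case (B)}.
\end{cases}
\]
The operators $E_i$, $F_i$ connect $u_k$ with $u_{k+1}$ only when $k\equiv i$.
So $X$ preserves $W_L^{>a}$ for every $L$, and in case (B) it preserves
$\C u_a+\C u_{a-1}$. By (\ref{cop}) it preserves $\ker\pi_N$. Moreover
$E_i\tau=F_i\tau=0$ and $K_i\tau=\tau$, where in case (B) we use
$u_k\wedge u_k=0$. Hence $X(w\wedge\tau)=(Xw)\wedge\tau$, and
$X\in\mathcal A$.

Now let $H=H_{j,\pm1}$. In case (A) we have $a\not\equiv j$. In case (B) we have
$a\not\equiv j$ and $a-1\not\equiv j$, because $n\geq3$. Applying
Corollary~\ref{const} once or twice, we see that $H$ preserves $V_M^N$ and
$V_M^{N'}$, and that $\pi_NH=(H+c)\pi_N$ on $V_M^{N'}$ for a constant $c$. For
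any $X\in\mathcal A$ it follows that
\[
\pi_N\,[H,X]=[H+c,X]\,\pi_N=[H,X]\,\pi_N,
\]
so $[H,X]\in\mathcal A$. By (R2), $\mathcal A$ contains all $E_{i,k}$ and
$F_{i,k}$. By (R3), it contains all $H_{i,l}$.
\end{proof}

\subsection{Passage to the Fock space}

\begin{thm}[\cite{VV2}, \cite{STU}]\label{main}
For every $M\in\Z$ the Fock space $\Fock_M$ has a unique $\tor$-module structure
such that
\begin{equation}\label{def}
\pi_NX=X\pi_N\quad\text{for each generator $X$ of index $i$ and each
$i$-admissible $N$.}
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] The vertical subalgebra acts by the level-$0$ action $U_0$.
\item[(b)] For $X=E,F,K^\pm$ and all $i$ one has
$\psi_\infty^{-1}X_i(z)\psi_\infty=X_{i-1}(p^{-1/n}z)$. In particular
$X_0(z)=\psi_\infty^{-1}X_1(p^{1/n}z)\psi_\infty$, where $X_1$ acts on
$\Fock_{M+1}$.
\item[(c)] The horizontal subalgebra acts by the level-$1$ action $U_1$. Thus the
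module has level $(0,1)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $X$ be a generator of index $i$, and let $v\in\Fock_M$ be homogeneous of size
$d$. By Proposition~\ref{key}, the vectors $X\pi_Nv\in V_M^N$, for $i$-admissible
$N$, are truncations of one another. By (\ref{hom}) they are homogeneous of one
size $d'\leq d+1$. Truncation is bijective in this size once $N\geq d+1$. So these
vectors are the truncations of a unique vector of $\Fock_M$, which we call $Xv$.
This is the only possible definition satisfying (\ref{def}).

Let $\rho=0$ be a coefficient of a defining relation. By (R1) it involves at most
two indices $i$, $j$. Since $n\geq3$, infinitely many $N$ are both $i$-admissible
and $j$-admissible. For these $N$ we have $\pi_N\rho v=\rho\,\pi_Nv=0$, because
$W_N$ is a module. By (\ref{sep}), $\rho v=0$. Hence $\Fock_M$ is a
$\tor$-module.

(a) The integers $N=s+nl$ are $i$-admissible for every $i\neq0$. So these $\pi_N$
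commute with every element $x$ of the vertical subalgebra. By
Theorem~\ref{VV}(ii), $x$ preserves the total degree in $z_1,\dots,z_N$, and
therefore preserves $V_M^{N,k}$. By (\ref{sep}) it preserves $\Fock_M^k$. For
$l\geq k$ it thus commutes with the inverse of the bijection
$\pi_N:\Fock_M^k\to V_M^{N,k}$. This is (\ref{U0}).

(b) We have $\pi_N\psi_\infty=\psi\pi_N$. Also, $N$ is $(i-1)$-admissible for $M$
exactly when it is $i$-admissible for $M+1$. For such $N$, (\ref{def}) and
Theorem~\ref{VV}(iii) give
\[
\pi_NX_i(z)\psi_\infty=X_i(z)\psi\pi_N=\psi X_{i-1}(p^{-1/n}z)\pi_N
=\pi_N\psi_\infty X_{i-1}(p^{-1/n}z).
\]
Now apply (\ref{sep}).

(c) Let $X$ be $E_i$, $F_i$ or $K_i^{\pm1}$, and let $v\in\Fock_M$. For large $N$
we have $v=\pi_Nv\wedge\ket{M-N}$. If $N$ is also $i$-admissible, then (\ref{U1})
and (\ref{def}) give $\pi_NU_1(X)v=X\pi_Nv=\pi_NXv$. By (\ref{sep}),
$U_1(X)v=Xv$.
\end{proof}

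\begin{rmk}
Take $N=s+nl$ with $l\geq k$. Then $\pi_N:V_M^{N',k}\to V_M^{N,k}$ is bijective
by Section~\ref{zero}, and Proposition~\ref{key} contains the three statements
which \cite{STU} proves separately. The case $N'=N+n$, $i\neq0$ is the stability
theorem of \cite{TU1}. The cases $N'=N+1$, $1\leq i\leq n-2$ and $N'=N+2$,
$i=n-1$ are the two halves of the lemma in \cite[Section 6.1]{STU}.
\end{rmk}

\begin{rmk}
Take $q,\kappa$ algebraically independent, and let
$A=\mathbb Q[q^{\pm1},\kappa^{\pm1}]$. The normal ordering rules, the formulas
(\ref{xi}), (\ref{sort}), (\ref{H}) and those of Theorem~\ref{VV}(i)--(iii) have
coefficients in $A$. So do the polynomials in (R3), and the constants in (R2) are
units of $A$. Hence every generator has a matrix over $A$ in the bases
$u_N^\lambda$ and $u^\lambda$. Theorem~\ref{main} therefore specializes, on the
space with basis $u^\lambda$, to all $q,\kappa\in\C^\times$ with $q^2\neq1$,
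including roots of unity.
\end{rmk}

\begin{thebibliography}{FJMM}

\bibitem[C]{C}
Cherednik, I.: Double affine Hecke algebras and Macdonald's conjectures,
Ann. of Math. {\bf 141}, 191--216 (1995).

\bibitem[FJMM]{FJMM}
Feigin, B., Jimbo, M., Miwa, T. and Mukhin, E.: Representations of quantum
toroidal $\mathfrak{gl}_n$, arXiv:1204.5378.

\bibitem[GKV]{GKV}
Ginzburg, V., Kapranov, M. and Vasserot, E.: Langlands reciprocity for algebraic
surfaces, Math. Res. Lett. {\bf 2}, 147--160 (1995).

\bibitem[H]{H}
Hayashi, T.: $q$-analogues of Clifford and Weyl algebras -- spinor and oscillator
representations of quantum enveloping algebras, Comm. Math. Phys. {\bf 127},
129--144 (1990).

\bibitem[KMS]{KMS}
Kashiwara, M., Miwa, T. and Stern, E.: Decomposition of $q$-deformed Fock spaces,
Selecta Math. (N.S.) {\bf 1}, 787--805 (1995).

\bibitem[Kod]{Kod}
Kodera, R.: Higher level Fock spaces and affine Yangian, arXiv:1607.03237.

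\bibitem[Koy]{Koy}
Koyama, Y.: Staggered polarization of vertex models with
$U_q(\widehat{\mathfrak{sl}}_n)$-symmetry, Comm. Math. Phys. {\bf 164}, 277--291
(1994).

\bibitem[N]{N}
Nagao, K.: K-theory of quiver varieties, $q$-Fock space and nonsymmetric
Macdonald polynomials, arXiv:0709.1767.

\bibitem[STU]{STU}
Saito, Y., Takemura, K. and Uglov, D.: Toroidal actions on level 1 modules of
$U_q(\widehat{\mathfrak{sl}}_n)$, Transform. Groups {\bf 3}, 75--102 (1998).
Section numbers refer to q-alg/9702024.

\bibitem[TU1]{TU1}
Takemura, K. and Uglov, D.: Level-0 action of $U_q(\widehat{\mathfrak{sl}}_n)$ on
the $q$-deformed Fock spaces, q-alg/9607031.

\bibitem[TU2]{TU2}
Takemura, K. and Uglov, D.: Representations of the quantum toroidal algebra on
highest weight modules of the quantum affine algebra of type $\mathfrak{gl}_N$,
Publ. RIMS {\bf 35}, 407--450 (1999).

\bibitem[U]{U}
Uglov, D.: Symmetric functions and the Yangian decomposition of the Fock and
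basic modules of the affine Lie algebra $\widehat{\mathfrak{sl}}_N$,
q-alg/9705010.

\bibitem[VV1]{VV1}
Varagnolo, M. and Vasserot, E.: Schur duality in the toroidal setting,
Comm. Math. Phys. {\bf 182}, 469--484 (1996). Statement numbers refer to
q-alg/9506026.

\bibitem[VV2]{VV2}
Varagnolo, M. and Vasserot, E.: Double-loop algebras and the Fock space,
Invent. Math. {\bf 133}, 133--159 (1998).

\end{thebibliography}
\end{document}
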